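# The statistical and computational cost of fitting a factor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimators of a Gaussian factor model that must themselves be factor models with the prescribed number $k$ of factors. No condition is placed on the loadings or the unique variances. For $p$ variables and $n$ observations, we give a polynomial-time estimator, based on a concave adjusted likelihood, whose relative loss is of order $pk/n+k$. The first term is the minimax rate, so the estimator is optimal when $n=O(p)$. The second term cannot be removed efficiently: unless RP = NP, no polynomial-time method can guarantee a loss below a constant multiple of $k$, even when it is given a well-conditioned population covariance matrix. A second estimator attains $pk/n$ in large samples in time $(kn/p)^{O(k)}\operatorname{poly}(p,n)$. Thus the sample size at which efficient factor analysis ceases to be optimal is of the order of the number of variables.

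## 1. Introduction

Spearman (1904) proposed explaining the correlations among many measurements by a few unobserved variables. The Gaussian version of his proposal is as follows.

*The factor model.* Independently for $j=1,\ldots,n$,

- (factors) $f_j\sim N(0,I_k)$;
- (observations) $y_j\mid f_j\sim N(Lf_j,D)$.

The $p\times k$ loading matrix $L$ and the unique variances $D=\operatorname{diag}(D_1,\ldots,D_p)\succeq0$ are unknown. The observations have covariance $\Sigma=D+LL'$, and we write $\mathcal F_k$ for the set of positive definite matrices of this form. Some $D_i$ may vanish, which is called a Heywood case.

An analyst who fits this model expects to receive $k$ columns of loadings and nonnegative unique variances. We call an estimator with values in $\mathcal F_k$ *proper*. This paper asks how accurate a proper estimator can be over all of $\mathcal F_k$, and how much of that accuracy is available in polynomial time.

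The classical proper estimator is maximum likelihood (Jöreskog, 1967). The likelihood is not concave, and its maximizers often lie on the boundary. Martin and McDonald (1975) used a prior to keep the unique variances positive. Khamaru and Mazumder (2019) gave algorithms that converge to stationary points. Bertsimas, Copenhaver and Mazumder (2017) certified global optima of related criteria by branch and bound, without a polynomial bound on the running time.

Statistical guarantees have been obtained under restrictions on the parameters. Bai and Li (2012) and Fan, Liao and Mincheva (2013) assume pervasive factors and noise variances bounded away from zero and infinity. Saunderson et al. (2012) showed that trace minimization recovers $D$ from $\Sigma$ when the loading space has coherence below $1/2$. Zhang, Cai and Wu (2022) obtained optimal rates for the loading space under incoherence, and Zhou and Chen (2023) removed their dependence on the condition number of the signal.

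Without such restrictions, the closest results are computational. Tunçel, Vavasis and Xu (2023) showed that an exact decomposition of $\Sigma$ can be found in polynomial time for fixed $k$, and that the problem is NP-hard in general. They also proved it hard to come within a polynomial factor of the smallest Frobenius residual. That residual can be very small, so their result leaves open whether a statistically adequate fit is easy to find. Musco, Musco and Woodruff (2021) gave a polynomial-time approximation with increased rank and an additive error proportional to the size of the input matrix. They also gave a relative-error algorithm whose running time has $k$ in the exponent of $p$. Kelner et al. (2024) describe efficient decomposition as a well-studied open problem, and avoid it by rescaling the variables.

We determine both rates. In a relative loss defined below, the minimax rate for proper estimators is $pk/n$. The best uniform guarantee for proper polynomial-time estimators is $pk/n+k$, provided RP ≠ NP.

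Section 2 lists the notation and conditions. Section 3 presents the two estimators, and Section 4 gives the matching lower bounds. All proofs are in the appendices.

## 2. Notation and conditions

We use the following notation.

- $Y=(y_1,\ldots,y_n)=LF+D^{1/2}E$, where $F$ ($k\times n$) and $E$ ($p\times n$) have independent $N(0,1)$ entries, and $S=YY'/n$.
- For a matrix $X$ with $n$ columns, $X_i\in\mathbb R^n$ is its $i$th row.
- $e_i$ is a coordinate vector, and $I_B$ is the projection onto the coordinates in $B$.
- $|x|$ is the Euclidean norm. $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms.
- $\operatorname{off}(A)$ is $A$ with its diagonal set to zero.
- $\kappa$ is the reciprocal of the smallest eigenvalue of the correlation matrix of $\Sigma$.
- $H(x)=x^2$ for $|x|\le1$, and $H(x)=2|x|-1$ otherwise.
- $C$ and $c$ are positive absolute constants that may change from line to line.

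Let $\rho_1,\ldots,\rho_p$ be the eigenvalues of $\hat\Sigma^{-1}\Sigma$. Our loss and the Kullback–Leibler divergence are
$$
\mathcal L(\hat\Sigma,\Sigma)=\sum_jH(\rho_j-1),\qquad 
\mathrm{KL}(\hat\Sigma,\Sigma)=\frac12\sum_j(\rho_j-1-\log\rho_j).
$$
Both are invariant under linear transformations of the variables. When all $\rho_j\le2$, $\mathcal L$ is the squared relative Frobenius error. Elementary calculus gives $\mathcal L\le8\,\mathrm{KL}$ always, and $2\,\mathrm{KL}\le\mathcal L$ when all $\rho_j\ge1/2$.

*Conditions.* Here $C_0$ is a sufficiently large absolute constant.

- **R1:** $1\le k<p$, $k$ is known, and $\Sigma\in\mathcal F_k$.
- **R2:** $n\ge C_0(k+\log p)$.
- **R3:** $n\ge C_0p$.

In running times we treat eigendecompositions and least squares over a Euclidean ball as polynomial-time operations, and we ignore rounding.

## 3. Two proper estimators

The first estimator looks for a scale on which the unique variances are of order one. For $\Psi=\operatorname{diag}(\psi_1,\ldots,\psi_p)\succ0$, define
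$$
\ell(\Psi)=(1-a)\sum_i\log\psi_i-\log\det(\Psi+aS),\qquad a=\frac{n}{10(n+p)}. \tag{3.1}
$$
Up to constants, this is the marginal log-likelihood under an inverse Wishart prior with diagonal scale proportional to $\Psi$. The first term is the logarithm of an adjustment factor that vanishes on the boundary. Choosing such a factor to secure a particular guarantee is a device used for variance components by Li and Lahiri (2010) and Yoshimori and Lahiri (2014). Here $a$ is chosen so that noise alone cannot drive $\psi_i$ far below $D_i$.

By the Cauchy–Binet formula, $\ell$ is concave in $(\log\psi_i)$. With $X=\Psi^{-1/2}Y$ and $G=(a/n)X'X$,
$$
\frac{\partial\ell}{\partial\log\psi_i}=a(g_i-1),\qquad g_i=\frac1nX_i'(I+G)^{-1}X_i .
$$
The likelihood equations therefore equalize regularized leverages, much as those of Tyler (1987) do. A rough solution is enough. We find it by repeated halving, a scheme that Kelner et al. (2024) use with a different criterion.

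**Estimator A.**

1. Start from $\psi_i=S_{ii}$. While more than $k$ indices have $g_i<1/4$, halve $\psi_i$ at those indices and recompute $g$.
2. Let $X_{(k)}$ be a best rank-$k$ approximation of the final $X$, and put $R=X-X_{(k)}$. Let $\hat\delta_i$ be the point of $[1/32,2]$ nearest to $|R_i|^2/n$.
3. Return $\hat\Sigma_A=\Psi^{1/2}\{\operatorname{diag}(\hat\delta)+X_{(k)}X_{(k)}'/n\}\Psi^{1/2}$.

**Theorem 1.** *Under R1 and R2, the following hold with probability at least $1-Ce^{-cn}$.*

*(i) Step 1 stops after at most $p\log_2(4\kappa)$ rounds.*

*(ii) $\mathcal L(\hat\Sigma_A,\Sigma)\le C(pk/n+k)$.*

*(iii) $\mathrm{KL}(\hat\Sigma_A,\Sigma)\le C(pk/n+k)(1+\log\kappa)$.*

**Remark 1.** The bound in (ii) involves no eigenvalue gap, coherence or condition number. It covers weak factors, Heywood cases and unidentified parameters. The fitted unique variances are always positive. The running time depends on $\kappa$ only through $\log\kappa$.

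The second estimator is intended for large samples. Rescale the variables so that $(S^{-1})_{ii}=1$ for all $i$, and undo the rescaling at the end. Put $\eta=6\sqrt{p/n}$ and $\xi=140\eta$. We take $C_0$ large enough that R3 gives $\xi\le1/100$. Let $Q$ project onto the eigenvectors of $S$ with eigenvalues in $[1/8,4]$, and put $Z=QSQ$.

For a diagonal $\Delta\succeq0$, let $\mu_1\le\cdots\le\mu_p$ be the eigenvalues of $S^{-1/2}\Delta S^{-1/2}$, with orthonormal eigenvectors $u_j$. Call $\Delta$ *feasible* if
$$
\mu_p\le1+\xi\quad\text{and}\quad\mu_{k+1}\ge1-\xi .
$$

**Estimator B.** Repeat steps 1 and 2 independently until a feasible $\Delta$ is found, for at most $p(kn/p)^{Ck}$ trials. If none is found, return the diagonal of $S$.

1. Assign each index to $U$ or $V$ by a fair coin. For each $i$, let $x^i$ minimize $|I_{V\setminus\{i\}}Z(e_i-x)|$ over vectors $x$ supported on $U\setminus\{i\}$ with $|x|\le1$. Let $\Delta_i$ be the point of $[0,2]$ nearest to $e_i'Z(e_i-x^i)$.
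2. While $\Delta$ is infeasible, do the following at most $114k$ times. Draw an index $i$ with probability proportional to
$$
\pi_i=\sum_{j\in\{1,\ldots,k+1\}\cup\{p\}}(e_i'S^{-1/2}u_j)^2 .
$$
Replace $\Delta_i$ by a uniformly chosen point of $\theta\mathbb Z\cap[0,2]$, where $\theta=\eta/(114k)$.
3. Given a feasible $\Delta$, put
$$
\Sigma_1=\Delta+S^{1/2}\Big\{\sum_{j\le k}(1-\mu_j)_+u_ju_j'\Big\}S^{1/2}.
$$
Let $r_i=\{Q(S-\Sigma_1)Q\}_{ii}$ if $\Delta_i\ge1/4$, and $r_i=0$ otherwise. Return $\hat\Sigma_B=\Sigma_1+\operatorname{diag}(r)$.

**Theorem 2.** *Under R1 and R3, $\hat\Sigma_B$ is proper and is computed in time $(kn/p)^{Ck}\operatorname{poly}(p,n)$. With probability at least $1-Ce^{-p}$,*
$$
2\,\mathrm{KL}(\hat\Sigma_B,\Sigma)\le\mathcal L(\hat\Sigma_B,\Sigma)\le Cpk/n .
$$

**Remark 2.** By Pinsker's inequality, $Cpk/\varepsilon^2$ observations give a proper fit within total variation distance $\varepsilon$, in time $(2k/\varepsilon)^{Ck}\operatorname{poly}(p)$. The exponent of $p$ does not depend on $k$.

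**Remark 3.** The rescaling uses the bound on communalities by squared multiple correlations (Guttman, 1956). Recovering a unique variance from two disjoint sets of other variables goes back to Albert (1944) and Anderson and Rubin (1956), and Ihara and Kano (1986) made it an estimator. Step 1 is a norm-constrained version. Its analysis uses the leverage argument of Cohen et al. (2015). Step 2 is a random repair of violated constraints in the manner of Schöning (1999).

## 4. Lower bounds

The first bound applies to every estimator, proper or not. It is of a standard kind, and we prove it because our loss is not a metric.

**Theorem 3.** *Let $p\ge100$, $1\le k<p$ and $n\ge\max(k,8)$. For every positive definite estimator $\hat\Sigma$ there is a $\Sigma\in\mathcal F_k$ under which*
$$
P\{\mathcal L(\hat\Sigma,\Sigma)\ge c\,pk/n\}\ge0.9 .
$$

The second bound shows that the term $k$ in Theorem 1 is not a defect of Estimator A.

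**Theorem 4.** *There is an absolute constant $c_0>0$ such that, unless RP = NP, no randomized polynomial-time algorithm does the following. Given $k$ and a rational $\Sigma\in\mathcal F_k$, it returns, with probability at least $2/3$, a diagonal $\hat D\succeq0$ and a matrix $\hat L$ with at most $(1+c_0)k$ columns such that $\hat D+\hat L\hat L'\succ0$ and*
$$
\mathcal L(\hat D+\hat L\hat L',\Sigma)\le c_0k .
$$
*This remains true if $0.93I\preceq\Sigma\preceq1.07I$ and all true unique variances are at least $0.59$.*

An algorithm that knows $\Sigma$ can simulate polynomially many observations to any polynomial number of digits. Theorem 4 therefore applies to estimators as well.

**Corollary.** *Under R1 and R2, and for $p$ larger than an absolute constant, the minimax rate in probability over $\mathcal F_k$ for proper estimators is $pk/n$. A proper polynomial-time estimator attains $pk/n+k$. Unless RP = NP, no proper polynomial-time estimator guarantees $c(pk/n+k)$ for all $(p,k,n)$, when $c$ is sufficiently small.*

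Indeed, the upper bound $pk/n$ comes from Theorem 1 for $n\le C_0p$ and from Theorem 2 otherwise. For the last statement, take $n=C_0p$ in Theorem 4. In the same way, a uniform guarantee $C_1pk/n$ is ruled out as soon as $n/p\ge C_1/c_0$.

**Remark 4.** Since $\mathcal L\le8\,\mathrm{KL}$, both lower bounds hold for Kullback–Leibler loss. In particular, the expected log-likelihood of one observation cannot be efficiently maximized over $\mathcal F_k$ to within $c_0k/8$.

**Remark 5.** The instances in the proof of Theorem 4 have $k$ proportional to $p$. Appending independent variables leaves the proof unchanged, so the theorem also holds when $p$ is of the order of any fixed power $k^b$ with $b>1$.

## 5. Concluding remarks

When the number of observations is at most a constant multiple of the number of variables, a concave adjusted likelihood followed by principal components gives a minimax $k$-factor fit for every factor model. With more observations, better fits exist and can be found in time exponential only in $k$. Unless RP = NP, they cannot in general be found in polynomial time.

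The results have several limits. They assume normality and a known $k$. The constants are large, and we report no numerical study. Theorem 4 is a worst-case statement about growing $k$, and it concerns only fits with at most $(1+c_0)k$ factors. Finally, we have not determined whether the factor $\log\kappa$ in Theorem 1(iii) is necessary for polynomial-time methods.

## Appendix A. Proofs of the theorems

We use three standard Gaussian facts.

First, let $M$ be a $d_1\times d_2$ standard Gaussian matrix with $d_1\ge d_2$. Each of the inequalities
$$
\|M\|\le\sqrt{d_1}+\sqrt{d_2}+t,\qquad \sigma_{\min}(M)\ge\sqrt{d_1}-\sqrt{d_2}-t
$$
fails with probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13).

Second, a $\chi^2_d$ variable deviates from $d$ by a fixed fraction with probability at most $2e^{-cd}$.

Third, $\{\sum_i(|E_i|-\sqrt n)^2\}^{1/2}$ is a 1-Lipschitz function of $E$. Its second moment is at most $\sum_i\mathbb E(|E_i|^2-n)^2/n=2p$. Gaussian concentration gives
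$$
P\Big\{\sum_i(|E_i|-\sqrt n)^2>4(p+t)\Big\}\le e^{-t}. \tag{A.1}
$$

The next three lemmas are proved in Appendix B. For symmetric $X$, write $\operatorname{tr}H(X)$ for the sum of $H$ over its eigenvalues.

**Lemma 1.** *For symmetric $A$, $B$ and $X$:*

*(i) $\operatorname{tr}H(A+B)\le\|A\|_F^2+2\|B\|_*$;*

*(ii) $\operatorname{tr}H(X)\ge\operatorname{tr}H(X_{11})$ for every principal block $X_{11}$;*

*(iii) $\operatorname{tr}H(X)\ge2\sum_jH(s_j)$, where the $s_j$ are the singular values of the off-diagonal block in a two-block partition of $X$.*

**Lemma 2.** *If $A$ is the sum of a diagonal matrix and a symmetric matrix of rank at most $s$, then $\|\operatorname{off}(A)\|_F^2\le4s\|\operatorname{off}(A)\|^2$.*

**Lemma 3.** *Let $Z$ be symmetric with $\|Z-D-M\|\le\delta$, where $D$ is diagonal and $M$ is symmetric of rank at most $s$. Define $x^i$ as in step 1 of Estimator B. With probability at least $1/2$ over the split, all but $16s$ indices satisfy*
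$$
|e_i'Z(e_i-x^i)-D_i|\le3\sqrt2\,\delta .
$$

### Proof of Theorem 1

Put $m=k(1+p/n)$. Let $\Pi$ project $\mathbb R^n$ onto the orthogonal complement of the rows of $F$. Given $F$, each $|\Pi E_i|^2$ is $\chi^2_{n-k}$. Under R2, the following hold together with probability at least $1-Ce^{-cn}$:
$$
\|E\|^2\le5(p+n),\qquad \|\Sigma^{-1/2}Y\|^2\le5(p+n),\qquad FF'\succeq\tfrac n4I,
$$
$$
\sum_i(|E_i|-\sqrt n)^2\le4(p+n),
$$
and, for every $i$,
$$
|\Pi E_i|^2\ge n/2,\qquad |E_i|^2\le2n,\qquad S_{ii}\le2\Sigma_{ii}.
$$
The rest of the proof is deterministic on this event. For the current $\Psi$, write
$$
\delta_i=D_i/\psi_i,\qquad \tilde L=\Psi^{-1/2}L,\qquad N=\Psi^{-1/2}D^{1/2}E,
$$
so that $X=\tilde LF+N$.

*The scales never become too small.* We show by induction that $\delta_i\le2$ for all $i$. This holds initially, because
$$
nS_{ii}\ge|\Pi Y_i|^2=D_i|\Pi E_i|^2\ge nD_i/2 .
$$
Suppose it holds at the start of a round. Then
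$$
\|N\|^2\le10(p+n)=n/a. \tag{A.2}
$$
Since $X\Pi=N\Pi$, it follows that $\|\Pi G\Pi\|\le1$. For every $z$ we have $ng_i\ge2z'X_i-z'(I+G)z$. Taking $z=\Pi X_i/2$ gives
$$
ng_i\ge\tfrac12|\Pi X_i|^2\ge n\delta_i/4 .
$$
An index with $g_i<1/4$ therefore has $\delta_i<1$, and halving $\psi_i$ preserves the bound.

*Termination.* At most $k$ indices satisfy $D_i<\Sigma_{ii}/\kappa$. Otherwise some nonzero $x$ supported on them would have $L'x=0$. It would then satisfy $x'\Sigma x<\kappa^{-1}\sum_i\Sigma_{ii}x_i^2$, contrary to the definition of $\kappa$.

Each round thus halves some $\psi_i$ with $D_i\ge\Sigma_{ii}/\kappa$. Such a $\psi_i$ starts at no more than $2\Sigma_{ii}$ and stays at least $\Sigma_{ii}/(2\kappa)$. This proves (i).

*Few final scales are too large.* Let $b_i$ be the norm of the $i$th row of $n^{-1/2}\tilde LF(I+G)^{-1/2}$. We have $\tilde LF=X-N$ and $\|X(I+G)^{-1/2}\|^2\le n/a$. By (A.2), this matrix has squared operator norm at most $4/a$. Its rank is at most $k$, so
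$$
\sum_ib_i^2\le4k/a=40m .
$$
Also $\sqrt{g_i}\le b_i+\sqrt{2\delta_i}$. An index with $g_i\ge1/4$ and $\delta_i<1/32$ therefore has $b_i\ge1/4$. At termination at most $k$ indices have $g_i<1/4$, so
$$
\#\{i:\delta_i<1/32\}\le641m. \tag{A.3}
$$

*The unique variances.* Since $\tilde LF$ has rank at most $k$, we have $\|R\|\le\|N\|$. The matrix $J=X_{(k)}-\tilde LF=N-R$ has rank at most $2k$. Hence (A.2) gives $\|J\|_F^2\le80nm$, and
$$
\sum_i\big(|R_i|/\sqrt n-\sqrt{\delta_i}\big)^2\le\frac2n\|J\|_F^2+\frac2n\sum_i\delta_i(|E_i|-\sqrt n)^2\le176m .
$$
If $\delta_i\ge1/32$, then $|\hat\delta_i-\delta_i|\le2\sqrt2\,\big||R_i|/\sqrt n-\sqrt{\delta_i}\big|$. Otherwise $|\hat\delta_i-\delta_i|\le2$. With (A.3), this gives $|\hat\delta-\delta|^2\le Cm$.

*The loss.* Put $\Omega=\operatorname{diag}(\hat\delta)+X_{(k)}X_{(k)}'/n$, so that $\Omega\succeq I/32$. By invariance, $\mathcal L=\operatorname{tr}H(A+B)$ with
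$$
A=\Omega^{-1/2}\operatorname{diag}(\delta-\hat\delta)\Omega^{-1/2},\qquad 
B=\Omega^{-1/2}(\tilde L\tilde L'-X_{(k)}X_{(k)}'/n)\Omega^{-1/2}.
$$
We have $\|A\|_F^2\le Cm$. The definition of $\Omega$ gives $\|\Omega^{-1/2}X_{(k)}\|_F^2\le nk$. Since $FF'\succeq nI/4$,
$$
\|\Omega^{-1/2}\tilde L\|_F^2\le\frac4n\|\Omega^{-1/2}(X_{(k)}-J)\|_F^2\le8k+\frac{256}n\|J\|_F^2\le Cm .
$$
Thus $\|B\|_*\le Cm$, and Lemma 1(i) proves (ii).

For (iii), note that $\hat\Sigma_A\preceq2\Psi+\Gamma$, where $\Gamma$ has rank at most $k$ and
$$
\Gamma\preceq S\preceq5(1+p/n)\Sigma .
$$
Also $2\Psi\preceq4\kappa\Sigma$. So all but $k$ of the numbers $1/\rho_j$ are at most $4\kappa$, and all are at most $4\kappa+5(1+p/n)$. At most $4\mathcal L$ of the $\rho_j$ are below $1/2$. Therefore
$$
2\,\mathrm{KL}\le\mathcal L+\sum_{\rho_j<1/2}\log(1/\rho_j)\le\mathcal L+4\mathcal L\log(4\kappa)+\tfrac54k(1+p/n). \qquad\square
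$$

### Proof of Theorem 2

Under R3, the following hold with probability at least $1-Ce^{-p}$:
$$
(1-\eta)S\preceq\Sigma\preceq(1+\eta)S,\qquad \|EE'/n-I\|\le\eta,\qquad \sum_i(|E_i|-\sqrt n)^2\le8p. \tag{A.4}
$$
These statements are unaffected by rescaling the variables. We condition on data satisfying them and work in the scale $(S^{-1})_{ii}=1$. In this scale $e_ie_i'\preceq S$ for every $i$.

*Consequences of the scale.* Let $\Sigma^\circ=D^\circ+L^\circ L^{\circ\prime}\in\mathcal F_k$ satisfy $S/2\preceq\Sigma^\circ\preceq2S$. The diagonal entries of $(\Sigma^\circ)^{-1}$ lie in $[1/2,2]$. The numbers $1-D_i^\circ\{(\Sigma^\circ)^{-1}\}_{ii}$ are nonnegative, and their sum is $\operatorname{tr}\{L^{\circ\prime}(\Sigma^\circ)^{-1}L^\circ\}\le k$. At most $2k$ of them exceed $1/2$. Hence
$$
D_i^\circ\le2\ \text{ for all }i,\qquad D_i^\circ\ge1/4\ \text{ for all but }2k\text{ indices}. \tag{A.5}
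$$

Apply this to $\Sigma$. The matrix $S$ then has at most $k$ eigenvalues above $4$ and at most $2k$ below $1/8$. So $I-Q$ has rank at most $3k$, and
$$
\operatorname{rank}(A-QAQ)\le6k\quad\text{for every }p\times p\text{ matrix }A. \tag{A.6}
$$
Let $B_0=\{i:D_i<1/4\}$. Then $I_{B_0}\preceq2kS$ and $I-I_{B_0}\preceq4D\preceq8S$. It follows that $\|S^{-1}\|\le10k$.

*A trial succeeds with sufficient probability.* By (A.6), $Q\Sigma Q=D+M$ with $\operatorname{rank}M\le7k$. Also $\|Z-Q\Sigma Q\|\le4\eta$. By Lemma 3, with probability at least $1/2$ there is a set $B\supseteq B_0$ of at most $114k$ indices such that, after step 1,
$$
|\Delta_i-D_i|\le17\eta\le68\eta D_i\qquad(i\notin B).
$$

Call a replacement in step 2 *correct* if it selects a previously untouched index of $B$ and gives it a value within $\theta$ of $D_i$. Suppose all replacements so far are correct, and let $W$ be the untouched part of $B$. Write $\Delta=D+T_0+T_W$, where $T_0$ and $T_W$ are diagonal and supported off and on $W$ respectively. Then
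$$
\pm T_0\preceq68\eta D+\theta I_B\preceq137\eta S .
$$
Consequently $D+T_0\preceq(1+138\eta)S$. Also $x'(D+T_0)x\ge(1-138\eta)x'Sx$ whenever $L'x=0$.

Suppose that $\Delta$ is infeasible. If $\mu_p>1+\xi$, take $u=u_p$. Otherwise $\mu_{k+1}<1-\xi$, and we take a unit vector $u$ in the span of $u_1,\ldots,u_{k+1}$ with $L'S^{-1/2}u=0$.

In both cases $x=S^{-1/2}u$ satisfies $|x'T_Wx|\ge2\eta$. The entries of $T_W$ are at most $2$ in absolute value, and $x_i^2\le\pi_i$ by the Cauchy–Schwarz inequality. Thus
$$
\sum_{i\in W}\pi_i\ge\eta,\qquad \sum_i\pi_i\le(k+2)\|S^{-1}\|\le30k^2 .
$$
In particular $W$ is nonempty. The grid has at most $3/\theta$ points, so the next replacement is correct with probability at least $c\eta^2/k^3$.

After at most $114k$ correct replacements, $\Delta$ must be feasible. A trial therefore succeeds with probability at least
$$
\tfrac12(c\eta^2/k^3)^{114k}\ge(kn/p)^{-Ck},
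$$
and all trials fail with probability at most $e^{-p}$.

*Every feasible $\Delta$ gives an accurate fit.* By construction, $\Sigma_1\in\mathcal F_k$ and $\pm(\Sigma_1-S)\preceq\xi S$. Put $R=\operatorname{diag}(r)$. Then $|r_i|\le4\xi$, and
$$
\pm R\preceq16\xi\Delta\preceq32\xi S .
$$
Hence $\Delta+R\succeq0$ and $\pm(\hat\Sigma_B-S)\preceq33\xi S$, so $\hat\Sigma_B\in\mathcal F_k$. This step does not use (A.4).

Put $T=\hat\Sigma_B-\Sigma$ and $\tilde T=S^{-1/2}TS^{-1/2}$. Then $\|\tilde T\|\le34\xi$, and all $\rho_j\ge1/2$. Since $\hat\Sigma_B\succeq S/2$, we have $\mathcal L\le4\|\tilde T\|_F^2$. The projection $Q$ commutes with $S$, so (A.6) gives
$$
\|\tilde T\|_F\le\|\tilde T-Q\tilde TQ\|_F+\|Q\tilde TQ\|_F\le C\sqrt k\,\xi+8\|QTQ\|_F .
$$
The matrix $QTQ$ is diagonal plus rank at most $8k$, and its operator norm is at most $C\xi$. Lemma 2 bounds its off-diagonal part by $C\sqrt k\,\xi$ in Frobenius norm.

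For the diagonal, put $N_0=D^{1/2}(EE'/n-I)D^{1/2}$ and write
$$
QTQ=\{R-Q(S-\Sigma_1)Q\}+\{QRQ-R\}+\{Q(S-\Sigma)Q-N_0\}+N_0 .
$$
We bound the four terms in turn.

- By (A.5) applied to $\Sigma_1$, the first term has at most $2k$ nonzero diagonal entries. Each is at most $4\xi$ in absolute value.
- The second term has rank at most $6k$ and operator norm at most $8\xi$.
- The matrix $S-\Sigma-N_0$ has the form $LA+A'L'$. By (A.6), the third term has rank at most $8k$. Its operator norm is at most $6\eta$.
- By (A.4), $\sum_i(N_0)_{ii}^2\le4\sum_i(|E_i|^2/n-1)^2\le Cp/n$.

The diagonal of $QTQ$ thus has squared norm at most $Ck\xi^2$. Altogether $\mathcal L\le Ck\xi^2\le Cpk/n$. $\square$

### Proof of Theorem 3

Replacing $k$ by $\min(k,\lfloor p/100\rfloor)$ changes $pk/n$ by a factor of at most $200$. We may therefore assume $k\le p/100$. Put $q=p-k$, and consider the submodel
$$
y=(f,\ Bf+\epsilon),\qquad f\sim N(0,I_k),\quad \epsilon\sim N(0,I_q).
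$$
Its covariance matrices belong to $\mathcal F_k$. Give the $q\times k$ matrix $B$ independent $N(0,1/n)$ entries.

Given the data, the rows of $B$ are independent and Gaussian with covariance $V=(nI+FF')^{-1}$. With probability at least $1-e^{-n/2}$ we have $\|F\|\le3\sqrt n$, and hence $V\succeq I/(10n)$. Condition on such data and on any randomization used by the estimator.

Under $N(0,\hat\Sigma)$, let $\Gamma$ be the covariance of the first block. Let $\hat B$ and $\Omega$ be the regression matrix and residual covariance of the second block given the first. Put $K=\Omega^{-1/2}(B-\hat B)$. The $\rho_j$ are then the eigenvalues of
$$
\begin{pmatrix}\Gamma^{-1}&\Gamma^{-1/2}K'\\ K\Gamma^{-1/2}&\Omega^{-1}+KK'\end{pmatrix}.
$$

Suppose first that $\Omega^{-1}$ has more than $q/2$ eigenvalues below $1/2$. The lower right block then has at least $q/2-k\ge0.485p$ such eigenvalues. Lemma 1(ii) gives $\mathcal L\ge p/9\ge pk/(9n)$.

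Otherwise write $B-\hat B=B_1+MV^{1/2}$, where $B_1$ is fixed and $M$ is standard Gaussian. Take the span of the eigenvectors of $\Omega^{-1}$ with eigenvalues at least $1/2$. Let $\Pi$ project onto the part of this span orthogonal to the columns of $B_1$. Then $\operatorname{rank}\Pi\ge0.485p$, $\Pi B_1=0$ and $\Omega^{-1}\succeq\Pi/2$.

With probability at least $1-e^{-p/32}$, we have $\sigma_{\min}(\Pi M)\ge\sqrt p/3$. On this event,
$$
K'K\succeq s^2I_k,\qquad s^2=\frac p{180n}.
$$
There are three cases.

- If $s^2\ge4$, the lower right block has $k$ eigenvalues at least $s^2$. Hence $\mathcal L\ge k(2s^2-3)\ge ks^2$.
- If $s^2<4$ and at least $k/2$ eigenvalues of $\Gamma^{-1}$ are below $1/2$, then $\mathcal L\ge k/8\ge ks^2/32$.
- In the remaining case, $K\Gamma^{-1/2}$ has at least $k/2$ singular values at least $s/\sqrt2$. Lemma 1(iii) gives $\mathcal L\ge ks^2/4$.

The bound $\mathcal L\ge cpk/n$ thus holds with probability at least $1-e^{-n/2}-e^{-p/32}>0.9$ under the prior. It therefore holds with probability at least $0.9$ for some fixed $B$. $\square$

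### Proof of Theorem 4

Minimum vertex cover on cubic graphs is APX-hard (Alimonti and Kann, 2000). That is, for some $\varepsilon>0$ it is NP-hard to find a cover whose size is within a factor $1+\varepsilon$ of the minimum. Fix
$$
t=\lceil10/\varepsilon\rceil+4,\qquad \gamma=\frac1{700t}.
$$

Let $A$ be the adjacency matrix of a cubic graph with $v$ vertices, and let $K$ be the size of a minimum cover. Then $v/2\le K\le3v/4$. Give each vertex $t$ variables, so that $p=tv$, and put
$$
W=(I-2A)\otimes\frac{\mathbf 1\mathbf 1'}t,\qquad \Sigma=I+\frac W{100},\qquad k=v+tK .
$$
Since $\|A\|\le3$, the eigenvalues of $\Sigma$ lie in $[0.93,1.07]$. Also $k<p$ and $k\le(t+2)K$.

*The matrix is a $k$-factor model.* Let $\mathcal C$ be a minimum cover. Split $x\in\mathbb R^v$ into its part $x_1$ outside $\mathcal C$ and its part $x_2$ on $\mathcal C$. No edge lies outside $\mathcal C$, so
$$
x'(I-2A+41I_{\mathcal C})x\ge|x_1|^2-12|x_1||x_2|+36|x_2|^2\ge0 .
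$$
Let $B$ consist of the $tK$ variables belonging to $\mathcal C$. Since $I_t\succeq\mathbf 1\mathbf 1'/t$, we get $W+41I_B\succeq0$. The rank of this matrix is at most $v+tK=k$. Thus
$$
\Sigma=(I-0.41I_B)+(W+41I_B)/100\in\mathcal F_k .
$$

*A good fit reveals a small cover.* Suppose $\hat\Sigma=\hat D+\hat L\hat L'$ has the properties in the theorem. The number $r$ of indices with $|\rho_j-1|>\gamma$ is at most $c_0k/\gamma^2$. For the other indices, $|1/\rho_j-1|\le2\gamma$. Hence
$$
\hat\Sigma-\Sigma=T_0+T_1,\qquad \|T_0\|\le3\gamma,\qquad \operatorname{rank}T_1\le r,
$$
with $T_0$ and $T_1$ symmetric.

Define $\mathcal H=\{i:|\hat D_i-1|>3\gamma\}$. The identity
$$
\hat D-I=(W/100-\hat L\hat L'+T_1)+T_0
$$
and Weyl's inequality give $|\mathcal H|\le v+(1+c_0)k+r$. Moreover, if $z$ is supported outside $\mathcal H$ and $T_1z=0$, then
$$
z'Wz/100=z'(\hat\Sigma-I-T_0)z\ge-6\gamma|z|^2. \tag{A.7}
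$$

Let $\mathcal C'$ be the set of vertices all of whose variables lie in $\mathcal H$. For every other vertex, select one of its variables outside $\mathcal H$.

Consider an induced matching among the edges not covered by $\mathcal C'$. For each of its edges, form the sum of the two selected coordinate vectors. On the span of these vectors,
$$
z'Wz/100=-|z|^2/(100t),
$$
which contradicts (A.7) for any nonzero $z$ with $T_1z=0$. The span therefore meets the kernel of $T_1$ only at zero, and the matching has at most $r$ edges.

In a cubic graph, an edge shares a vertex with, or is joined by an edge to, at most $12$ other edges. A greedy choice of the matching thus shows that at most $13r$ edges are uncovered. Adding one endpoint of each to $\mathcal C'$ produces a cover of size at most
$$
\frac{v+(1+c_0)k+r}t+13r\le K\Big\{1+\frac4t+c_0\Big(1+\frac2t\Big)+\frac{14c_0(t+2)}{\gamma^2}\Big\}.
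$$
This is at most $(1+\varepsilon)K$ for a sufficiently small absolute constant $c_0$.

The cover is computed from $\hat D$ in polynomial time. Although $K$ is unknown, we can run the algorithm for every candidate value, stop each run at its time bound, and keep the smallest cover obtained. This solves an NP-hard problem with probability at least $2/3$. Hence NP ⊆ BPP, which implies RP = NP. $\square$

## Appendix B. Proofs of the lemmas

**Proof of Lemma 1.** For scalars, $H(x)=\max_{|g|\le1}(2gx-g^2)$. Diagonalizing $X$ gives
$$
\operatorname{tr}H(X)=\max\{2\operatorname{tr}(GX)-\|G\|_F^2:\ G=G',\ \|G\|\le1\}.
$$
Part (i) follows from $2\operatorname{tr}(GA)-\|G\|_F^2\le\|A\|_F^2$ and $\operatorname{tr}(GB)\le\|B\|_*$. For (ii), restrict $G$ to the block. For (iii), let $G$ have zero diagonal blocks. Give its off-diagonal block the singular vectors of the corresponding block of $X$, and singular values $\min(s_j,1)$. $\square$

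**Proof of Lemma 2.** Let $M$ be the low-rank summand and put $O=\operatorname{off}(A)=\operatorname{off}(M)$. Let $P$ project onto the column space of $M$, and put $h_i=P_{ii}$. At most $2s$ indices have $h_i>1/2$. The corresponding columns contribute at most $2s\|O\|^2$ to $\|O\|_F^2$.

Now let $h_i\le1/2$. Since $(I-P)M=0$,
$$
(I-P)Oe_i=-M_{ii}(I-P)e_i .
$$
The $i$th coordinate of this identity, together with $O_{ii}=0$, gives $M_{ii}=(PO)_{ii}/(1-h_i)$. Also $(PO)_{ii}^2\le h_i|POe_i|^2$. Hence
$$
|(I-P)Oe_i|^2=M_{ii}^2(1-h_i)\le|POe_i|^2 .
$$
These columns contribute at most $2\|PO\|_F^2\le2s\|O\|^2$. $\square$

**Proof of Lemma 3.** Let $h_i(V)$ be the leverage of row $i$ of $M$ among the rows indexed by $V\cup\{i\}$. It is independent of the event $i\in V$, and $\sum_{i\in V}h_i(V)\le s$. Therefore $\mathbb E\sum_ih_i(V)\le2s$, and the same holds for $U$.

The expected number of indices with $h_i(U)>1/2$ or $h_i(V)>1/2$ is at most $8s$. With probability at least $1/2$, there are at most $16s$ of them.

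Fix any other index $i$, and put $h=h_i(V)$. The off-diagonal entries in the $i$th row of the hat matrix have squared norm $h-h^2$. Solving the corresponding linear relation for row $i$ gives
$$
Me_i=Mw,\qquad w\text{ supported on }V\setminus\{i\},\qquad |w|^2=\frac h{1-h}\le1 .
$$
Likewise $Me_i=Mx$ for some $x$ supported on $U\setminus\{i\}$ with $|x|\le1$.

Put $N=Z-D-M$ and $J=V\setminus\{i\}$. For every vector $\tilde x$ allowed in the minimization, $I_JD(e_i-\tilde x)=0$ and $|e_i-\tilde x|\le\sqrt2$. The choice $\tilde x=x$ has criterion value at most $\sqrt2\,\delta$. The minimizer therefore satisfies
$$
|I_JM(e_i-x^i)|\le2\sqrt2\,\delta .
$$
Finally,
$$
e_i'Z(e_i-x^i)-D_i=w'M(e_i-x^i)+e_i'N(e_i-x^i),
$$
and the right side is at most $3\sqrt2\,\delta$ in absolute value. $\square$
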